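# Hexagonal Market Areas: Location-then-Price Competition in the Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper asks whether Lösch's hexagonal market areas survive competition in both location and price. Consumers are uniform on the plane, transport costs are quadratic, and firms choose locations before they set mill prices. We prove that the hexagonal pattern is an equilibrium: after any relocation by one firm, over any distance, there is a pure price equilibrium in which that firm earns strictly less. Square and triangular market areas fail even locally, because a slight move raises the mover's profit in every ensuing price equilibrium. Price competition therefore selects the hexagon among the three regular tilings, whereas both hexagons and squares are known to be equilibria at fixed prices.

## 1 Introduction

The honeycomb is the best-known prediction of location theory. Lösch (1940) compared the three regular tilings of the plane and concluded that competing sellers should end up with hexagonal market areas. His argument concerned efficiency, and it left the incentives of individual firms open (see Fujita, Krugman and Venables, 1999). Would a firm that anticipates its rivals' prices stay at the center of its hexagon? If so, would it also stay at the center of a square?

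This paper answers both questions in the location-then-price game of d'Aspremont, Gabszewicz and Thisse (1979), played on the plane.

Our first result, Theorem 1, is that no relocation out of the hexagonal pattern is profitable. The mover may shift slightly, settle beside a neighbor, or jump arbitrarily far. The conclusion depends on the rivals' price response: at unchanged prices, a firm could take a neighbor's site, undercut slightly, and earn almost $7/6$ of its original profit. The difficulty is that this response solves an infinite nonlinear system in which even the identity of each firm's neighbors is endogenous.

Our second result, Theorem 2, is that squares and triangles are not equilibria. In those tilings more than three market areas meet at each corner. A small move opens short borders between relatively distant firms, which softens price competition to first order.

The method is geometric. Every closed polygon whose edges point toward a firm's rivals gives an upper bound on the firm's demand, and a related inequality bounds its price. Concavity then reduces the continuum of deviations to two short tables of explicit arithmetic.

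We do not claim that the price equilibrium after a relocation is unique, or that no irregular pattern is an equilibrium. Entry is not considered.

**Related Literature.** In one dimension, equal spacing on the circle of Salop (1979) is supported by location-then-price competition in Economides (1989). Vogel (2008) treats heterogeneous firms.

In the plane, Bollobás and Stern (1972) establish the optimality of hexagons for a planner. The closest equilibrium results hold prices fixed. Eaton and Lipsey (1976) argue that hexagons are one equilibrium among many, and Aoyagi (1987) and Okabe and Aoyagi (1991) prove that both hexagons and squares are Nash equilibria at a common fixed price. Work with a price stage and several dimensions mostly concerns two or three firms (Tabuchi, 1994; Irmen and Thisse, 1998; Feldin, 2012). Ottino-Loffler, Stonedahl, Veetil and Wilensky (2017) describe the many-firm problem as so far analytically intractable and study it by simulation. To our knowledge, neither of our theorems was previously known.

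We obtain pure price equilibria from the Brunn–Minkowski inequality, as Caplin and Nalebuff (1991) do. Lemma 3 is a form of the erosion inequality of Matheron (1978), and its use resembles the computation of Cheeger constants by Kawohl and Lachand-Robert (2006). For short moves we use the barycentric coordinates of Wachspress (1975). Standard facts on convex bodies are in Schneider (2014).

**Organization.** Section 2 sets up the game. Section 3 develops the geometric tools. Section 4 treats hexagons, and Section 5 treats squares and triangles. All proofs are in the appendix.

## 2 Model

For planar convex bodies, $|P|$ is area, $h_Q$ is the support function, and $P\ominus Q=\{y:y+Q\subseteq P\}$. If $P$ is a polygon with edge lengths $\ell_k$ and outer unit normals $n_k$, the mixed area is $V(P,Q)=\frac12\sum_k\ell_kh_Q(n_k)$. Minkowski's inequality states that $V(P,Q)^2\ge|P||Q|$.

### 2.1 Demand and Profits

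Consumers have density one on $\mathbb R^2$. Firm $i$ has location $x_i$, zero cost, and price $p_i\in[0,\bar p]$. The ceiling $\bar p\ge2$ is arbitrary and only provides compactness. The consumer at $x$ buys one unit from a firm minimizing $p_i+|x-x_i|^2$, with ties split equally. Profit is price times area served. A *price equilibrium* is a pure Nash equilibrium in prices at given locations.

### 2.2 Location Equilibrium

A *regular pattern* places one firm at the center of each tile of the hexagonal, square or triangular tiling. We normalize the distance between nearest firms to one. By Lemma 1 below, the common price $1/2$ is a price equilibrium. In the hexagonal pattern it yields the profit $\pi^*=\sqrt3/4$.

A regular pattern with these prices is a *location equilibrium* if every relocation by one firm is followed by some price equilibrium in which the mover earns no more than before. This is subgame perfection on the subgames that determine first-stage incentives. By symmetry the mover is firm $0$, which leaves the origin for a point $v$. The other firms are its *rivals*.

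## 3 The Geometry of Price Competition

Fix a firm with price $p$, and let $z_k$ be the position of firm $k$ relative to it. Its market area, or *cell*, is
$$P=\{y: 2y\cdot z_k\le |z_k|^2+p_k-p\ \text{ for all }k\}.$$
Let $A=|P|$, let $\ell_k$ be the length of the edge shared with $k$, and put $W=\sum_k\ell_k/(2|z_k|)$. Marginal profit is $A-pW$.

Given positive price caps, a *capped equilibrium* is a profile in which each firm charges the smaller of its best response and its cap. If no cap binds, it is a price equilibrium.

**Lemma 1.** *At distinct locations, best responses are unique and continuous, and a capped equilibrium exists. In it, each firm has $A>pW$ if its cap binds and $A=pW$ otherwise. In the latter case the weights $\mu_k=\ell_k/(2|z_k|W)$ satisfy*
$$\sum_k\mu_kz_k=0,\qquad 3p=\sum_k\mu_k\left(|z_k|^2+p_k\right).\tag{1}$$

The weights in (1) are unknown. The next two lemmas let us substitute weights of our own choosing. If $m_k\ge0$ and $\sum_km_kz_k=0$, let $T(m)$ be the convex polygon with edge vectors $m_kz_k$.

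**Lemma 2.** *If a nonempty convex set $S$ satisfies $2y\cdot z_k\le c_k$ for all $y\in S$ and all $k$, then $\sum_km_kc_k\ge4\sqrt{|S||T(m)|}$. Moreover, let finitely many points $x_k$ lie on the boundary of their convex hull, let $\lambda$ be a probability vector, and let $z_k=x_k-\sum_l\lambda_lx_l$. Then*
$$|T(\lambda)|=\sum_{i<j<k}\lambda_i\lambda_j\lambda_k\,|\mathrm{conv}\{x_i,x_j,x_k\}|,$$
*and $|T(\lambda)|^{1/3}$ is concave in $\lambda$.*

**Lemma 3.** *For convex polygons with interior, $|P|\ge2pV(P,Q)$ implies $|P\ominus pQ|\ge p^2|Q|$. A strict hypothesis gives a strict conclusion.*

Put $\eta_Q(z)=\max_{y\in Q}2y\cdot z$. Call $Q$ *admissible* for a firm if $\eta_Q(z_k)\le1$ whenever $\ell_k>0$. Then $W\ge2V(P,Q)$, so in a capped equilibrium
$$p^2|Q|\le\Big|\big\{y:2y\cdot z_k\le|z_k|^2+p_k-p-p\,\eta_Q(z_k)\text{ for all }k\big\}\Big|.\tag{2}$$
The inequality is strict if the cap binds. Its right side increases in the other firms' prices, so upper bounds on those prices give an upper bound on $p$.

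## 4 Hexagonal Market Areas

Let $e_1,\dots,e_6$ be the neighbors of the vacated site in cyclic order. We call them the *ring* and write $\Omega$ for their convex hull. Put
$$r=|v|,\qquad t=r^2,\qquad s_j=v\cdot e_j,\qquad d_k=|x_k-v|.$$

### 4.1 The Rivals' Prices

Until further notice, $v$ is not a lattice point.

**Lemma 4.** *Consider a capped equilibrium in which all caps are at least $0.44$ and the rivals' caps are at most $0.64$.*

(i) *Every rival has $p_k\ge\min\{d_k,1\}/3$. If $0\le m\le\min\{0.28,\ (1-t)/2,\ \min_kd_k/2\}$, then all prices are at least $m$, and*
$$p_k\ge\frac{\min\{d_k,1\}+m}3,\qquad p_0\ge\frac{1-t+m}3 .$$

(ii) *Two rivals share an edge only if they are at distance one or both belong to the ring.*

**Lemma 5.** *There is a price equilibrium in which all rivals charge at most $U$, where $U=9/16$ if $v\in\Omega$, $U=0.59$ if $\max_js_j\le1$, and $U=0.64$ in general.*

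To sharpen these bounds near the mover, write $(i,j)$ for $ie_1+je_2$, and let $e_7=(1,1)$. By symmetry there are three cases.

- **Case I.** Here $v\in\Omega$, and we may take $v$ in the triangle $(0,0),(1,0),(\frac12,\frac12)$. We use $U=9/16$.
- **Cases II and III.** Here $v\notin\Omega$. Take a lattice triangle containing $v$, and choose coordinates in which its vertices, by increasing distance from $v$, are $e_1,e_2,e_7$. Then $v$ lies in the triangle $(1,0),(\frac12,\frac12),(\frac23,\frac23)$.
  - In Case II the site $(0,0)$ is the vacated one, and $U=0.59$.
  - In Case III it is occupied by a rival, denoted $e_8$, and $U=0.64$.

In Case I, the *near region* is the triangle $(1,0),(.72,0),(.72,.28)$. The *far region* is the polygon
$$(.66,0),\ (.72,0),\ (.72,.28),\ (.5,.5),\ (.38,.38),\ (.54,.19).$$
The rest of Case I has $t\le4/9$.

In Cases II and III, the near region is the triangle $(1,0),(.67,.33),(.81,.38)$, and the far region is the remaining quadrilateral.

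The next two lemmas concern the equilibrium of Lemma 5. Put $\hat p=\max\{p_0,1/4\}$. In Case I, put
$$\sigma_j=\min\{1,2(1-s_j)\},\qquad Y_j=\frac{d_j^2+\hat p}{1+\sigma_j}.$$

**Lemma 6.**

(i) *If $1/5\le t\le4/9$ and $p_0\le5/8$, every ring firm has $p_j\le0.31+Y_j/3$.*

(ii) *In the far region of Case I, $p_j\le0.26+Y_j/2$ for $j=1,2$.*

(iii) *In the far region of Cases II and III, for $j=1,2,7$ and $p_0\le3/5$,*
$$p_j\le\alpha+\frac{d_j^2+\hat p}{3(1+d_j)},$$
*with $\alpha=0.359$ and $\alpha=0.371$, respectively. For $p_0>3/5$, the bound at $3/5$ plus $\frac25(p_0-\frac35)$ applies.*

(iv) *Throughout Case II, $p_1,p_2\le0.573$ and $p_7\le0.53$. Throughout Case III, $p_1,p_2,p_7\le0.591$.*

A rival very close to the mover either keeps a margin of territory or enters a price war.

**Lemma 7.** *Let $d=d_1\le0.334$, and let $\hat h=\frac15,\frac18,\frac1{12}$ in Cases I, II and III, respectively. Then*
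$$p_1\le p_0+d^2-2d\hat h\qquad\text{or}\qquad p_1\le F(d):=\frac d{0.32+1.54d}.$$

### 4.2 The Mover's Profit

Let $\lambda$ be a probability vector on rivals with barycenter $v$. Put
$$G(\lambda)=\big(27\sqrt3\,|T(\lambda)|\big)^{1/3},\qquad C=\sum_k\lambda_k(d_k^2+p_k).$$
By Lemma 2, the mover earns less than $\pi^*$ whenever it sells nothing or
$$p_0(C-p_0)^2<\tfrac4{27}G(\lambda)^3.\tag{3}$$
In particular, $C<G(\lambda)$ suffices. We choose $\lambda$ separately in four ranges.

**Proposition 1.** *If $0<t\le1/5$, there is a price equilibrium in which the mover earns less than $\pi^*$.*

**Proposition 2.** *If $1/5\le t\le4/9$, the mover earns less than $\pi^*$ in the equilibrium of Lemma 5.*

**Proposition 3.** *The same holds in the near regions.*

**Proposition 4.** *The same holds in the far regions.*

These ranges cover every point outside the lattice. A mover who takes a rival's site earns zero in a Bertrand equilibrium. This gives the main result.

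**Theorem 1.** *The hexagonal pattern is a location equilibrium. For every $v\ne0$, there is a price equilibrium in which the mover earns strictly less than $\pi^*$.*

## 5 Square and Triangular Market Areas

By (1), a firm's price increases with the average squared distance to the firms it borders. In the hexagonal pattern a small move creates no new borders. In the other two patterns it must create some, and they join firms at distance at least $\sqrt2$.

**Theorem 2.** *In the square or triangular pattern, let firm $0$ move a distance $\varepsilon$ toward a nearest neighbor. For all sufficiently small $\varepsilon>0$, its profit is strictly higher in every price equilibrium. Hence the hexagonal pattern is the only regular pattern that is a location equilibrium.*

## Appendix: Omitted Proofs

### Proof of Lemma 1

Each cell depends on finitely many prices, and it has interior when the firm charges zero. By the Brunn–Minkowski inequality, $\sqrt A$ is concave in $p$ where positive, so log profit is strictly concave. Best responses are therefore unique and continuous, and the Schauder–Tychonoff theorem gives a capped equilibrium.

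In a capped equilibrium all firms sell positive amounts. No edge is then shared with two other firms, since one of them would sell nothing. Thus $\partial A/\partial p=-W$. The first identity in (1) says that the cell closes up. The second follows from $A=pW$ and $2A=W\sum_k\mu_k(|z_k|^2+p_k-p)$. *Q.E.D.*

### Proof of Lemma 2

Rotate $T(m)$ by a right angle so that its outer normals point along the $z_k$. Then $4V(S,T)\le\sum_km_kc_k$, and Minkowski's inequality gives the first claim.

For the second, list the points in cyclic order. Substituting $z_i=\sum_l\lambda_l(x_i-x_l)$ into $2|T|=\sum_{i<j}\lambda_i\lambda_j\det(z_i,z_j)$ gives the formula. Hence $2|T|$ is the volume of the zonotope $\sum_k\lambda_k[0,(x_k,1)]\subset\mathbb R^3$. Its cube root is concave by the Brunn–Minkowski inequality. *Q.E.D.*

### Proof of Lemma 3

Let $P_s=P\ominus sQ$, and let $\bar s$ be the largest $s$ for which it is nonempty. Then $\frac d{ds}|P_s|=-2V(P_s,Q)$. Since $P_s+sQ\subseteq P$, we also have $V(P_s,Q)\le V(P,Q)-s|Q|$. Integrating,
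$$|P_s|\ge|P|-2sV(P,Q)+s^2|Q|\qquad(s\le\bar s).$$
At $s=\bar s$ this gives $|P|<2\bar sV(P,Q)$, so $p<\bar s$. Now take $s=p$. *Q.E.D.*

### Proof of Lemma 4

(i) The bounds are immediate for a firm at its cap. For any other rival, with $d=d_k<1$, add $(1-d)z_l\cdot z_0/d$ to each term $|z_l|^2$ in (1). The weighted average is unchanged, and each term is now at least $d$. Hence $3p_k\ge\min\{d_k,1\}+\inf_lp_l$, which also holds when $d_k\ge1$.

For the mover, (1) gives $\sum_k\mu_kd_k^2=\sum_k\mu_k|x_k|^2-t\ge1-t$. Taking infima shows that all prices are at least $m$, and the remaining bounds follow.

(ii) Suppose that firms $i$ and $k$ share an edge. Suppose also that the segment joining them meets a unit segment joining two other firms, at a point $\xi$ with distances $\rho$ and $\rho'$ from $i$ and $k$. Let $p_\xi$ be the linearly interpolated price of the two other firms. Averaging delivered prices at a point of the shared edge gives
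$$\rho\rho'+\frac{\rho'p_i+\rho p_k}{\rho+\rho'}\le\frac14+p_\xi.\tag{4}$$

Let $i$ be a rival outside the ring and $k$ a rival at distance at least $\sqrt3$ from it. Take $\xi$ on the boundary of the hexagon spanned by $i$'s six neighbors. Then $\rho,\rho'\ge\sqrt3/2$.

One of the two firms, say $k$, is at least $\sqrt3/2$ from $v$, so its price is at least $0.288$. The expression $\rho\rho'+0.288\rho/(\rho+\rho')$ increases in both variables on this range. The left side of (4) is therefore at least $0.894$, while the right side is at most $0.89$. *Q.E.D.*

### Proof of Lemma 5

We first fix notation used in the remaining proofs. Put $n=1+U$.

For a ring firm, use Cartesian coordinates centered at the firm, with the vacated site at $(1,0)$. Its two ring neighbors are at $z_\pm=(\frac12,\pm\frac{\sqrt3}2)$. The other three ring firms are at $2z_++z_-$, $z_++2z_-$ and $2z_++2z_-$. We call an edge shared with one of these three a *long-range edge*. Let $\omega$ be the angle between $z_0$ and the first axis.

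We use three polygons, each defined by constraints $2y\cdot z\le1$.

- $H$ uses the six unit lattice vectors, and $|H|=\sqrt3/2$.
- $K$ omits $z=(1,0)$. It is a pentagon with tip $(1,0)$, and $|K|=7\sqrt3/12$.
- $Q^*$ adds the three other ring firms to $K$. The tip is replaced by the vertices $(\frac14,\pm\frac1{4\sqrt3})$, and $|Q^*|=17\sqrt3/48$.

Suppose that a ring firm with price $p$ has a long-range edge with a firm whose price is at least $L$. On that edge, put $\xi_\pm=n-p-2y\cdot z_\pm\ge0$. Indifference along the edge gives, in each of the three cases,
$$\xi_++\xi_-\le3U-2p-L.\tag{5}$$

Now cap all rivals at $U$, and suppose that one rival's cap binds. We derive a contradiction.

*Step 1: a ring firm, when $r\le1.3$ or it does not border the mover.* If $v\in\Omega$, or if the firm does not border the mover, then $Q^*$ is admissible.

Otherwise $\max_js_j\le\varrho$, where $\varrho=1$ or $1.3$. By reflection, assume that $z_0$ has nonnegative second coordinate. We obtain an admissible $Q$ by adding to $Q^*$ the constraints for
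$$z=(1,2\varrho/\sqrt3),\qquad(1+\varrho,\varrho/\sqrt3),\qquad(1+\varrho,0).$$

In all three situations, $\eta_Q=1$ for four of the five lattice neighbors. For the fifth, put $\eta=\eta_Q(z_+)$. The pair $(|Q|,\eta)$ is at least $(0.613,1)$, $(0.588,0.8)$ and $(0.54,0.6)$, respectively.

Apply Lemma 2 to (2), with weight $2$ on $z_\pm$ and weight $1$ on the other three neighbors. Then $|T|=7\sqrt3/4$, and
$$U<\frac7{5+2\eta+\sqrt{28\sqrt3|Q|}}.$$
The right side is below $0.5623$, $0.587$ and $0.619$, respectively. Each is a contradiction.

*Step 2: the remaining firms.* Let $B=K$ for a ring firm and $B=H$ otherwise, so that $P\subseteq B$. Put
$$E=\sum_k\ell_k\big(h_B(n_k)-1/(2|z_k|)\big)_+ .$$
Then $A>UW\ge U(2\sqrt{A|B|}-E)$.

Every bordering firm is within distance $2.3$, so the isoperimetric inequality gives $\sqrt A\ge0.77U\ge(2U-1)\sqrt{|B|}$. Together with $A\le|B|$, this yields
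$$E>(2U-1)|B|/U.\tag{6}$$

If the mover is at distance $d$, its edge is at distance $h\ge(d^2-U)/(2d)$. The AM–GM inequality gives $1/\sqrt3-1/(2d)\le0.49h$.

For a firm outside the ring, only this edge contributes to $E$. Since $\ell h$ is twice the area of a triangle in $H$ with a vertex at the center, $\ell h\le1/3$. Thus $E<0.164$, whereas the right side of (6) exceeds $0.19$.

It remains to treat a ring firm that borders the mover when $r>1.3$ and $U=0.64$. If $\omega\le60^\circ$, then $h\le\cos\omega$ would give $t\le1+U$. Hence $\omega>60^\circ$. The mover's edge contributes at most $0.49/\sqrt3$, since $\ell h\le1/\sqrt3$ in $K$.

The three other ring firms are at least $\sqrt3/2$ from $v$, so $L=0.288$. By (5), the projections of the long-range edges on the second axis have total length at most $(U-L)/\sqrt3$. Each edge contributes at most $3/4$ of its projection. Thus $E<0.436$, whereas the right side of (6) exceeds $0.442$.

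The same proof covers a mover at a rival's site. Both firms there charge zero and are treated as one lattice firm. *Q.E.D.*

### Proof of Lemma 6

Let $K_\rho=2\rho K$, and let $e$ be a unit vector at angle $\omega$. Whenever the set below is nonempty,
$$|K_\rho\cap\{y\cdot e\le h\}|^{1/2}\le\sqrt M\,\big(\rho+\max\{c_-h,c_+h\}\big).\tag{7}$$
The constants are $(M,c_-,c_+)=(\sqrt3,\frac1{\sqrt3},\frac23)$ if $\omega\le60^\circ$, and $(\frac4{\sqrt3},\frac{\sqrt3}4,\frac12)$ for all $\omega$.

To see this, note that the left side is concave in $h$. For $\omega\le60^\circ$, the set at $h=0$ is half a hexagon, and its chord lies between $2\rho$ and $4\rho/\sqrt3$. Take the tangent at $h=0$. For general $\omega$, the tip adds at most $\rho^2/\sqrt3$ to the area. Use the tangent again for $h\le0$. For $h\ge0$, the area is at most $M(\rho^2+\rho h)$.

Now let $Q$ be admissible for a rival at distance $d$ from $v$. Suppose that $\eta_Q=1$ for the five lattice directions and $\eta_Q(z_0)\ge\sigma$. Put
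$$Y=\frac{d^2+\hat p}{1+\sigma},\qquad u=\frac d{1+\sigma}\le Y,\qquad\chi=\sqrt{|Q|/M}.$$
Combining (2) and (7) gives
$$p\le b+\max_\pm\frac{Y-b}{1+B_\pm u},\qquad b=\frac n{2(1+\chi)},\quad B_\pm=\frac{2(1+\chi)}{c_\pm}.\tag{8}$$

We compare (8) with $(1-w)b+wY$ for a fixed $w$. When $Y\le b$, the excess is at most
$$\max_{0\le u\le b}\Big(w-\frac1{1+B_-u}\Big)(b-u)=\frac{\big(\sqrt{w(1+B_-b)}-1\big)^2}{B_-}.\tag{9}$$

*Parts (i) and (ii), without a long-range edge.* Write $z_0=\alpha_+z_++\alpha_-z_-$. Then $\alpha_\pm\ge0$ and $x:=\alpha_++\alpha_-=2(1-s_j)\le2d$. The polygon $Q=K\cap\{2y\cdot z_0\le1\}$ is admissible, with $\sigma=\sigma_j$. It equals $K$ if $x\le1$. Otherwise
$$4\sqrt3\,|Q|\ge7-\frac{(x-1)^2}{\alpha_+\alpha_-}=7-\frac{3(x-1)^2}{x^2-d^2}.\tag{10}$$
For $d\le1$ this is at least $6$, so we may take $(b,B_-,B_+)=(0.4577,\,5.92,\,5.12)$.

For (i) with $d\le1$, take $w=1/3$, so that $(1-w)b<0.3052$. The excess (9) is below $0.0022$. When $Y>b$, an excess requires $u<0.391$. Since $1+\sigma\in[\frac53,2]$, we then have $Y\le\frac53u^2+\frac38$. The excess is at most
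$$\Big(\frac1{1+5.12u}-\frac13\Big)\Big(\frac53u^2-0.0827\Big)<0.0045 .$$

For (i) with $1<d\le9/8$, we have $14/9\le x\le9/4$, and (10) is at least $5.765$. Then (8), with $u\ge1/2$ and $Y\ge5/8$, gives $p\le0.332+0.283Y\le0.31+Y/3$. For $d\ge9/8$, the claimed bound exceeds $U$.

For (ii), take $w=1/2$, so that $(1-w)b<0.229$. The excess (9) is below $0.023$. We may assume $Y\le0.605$, as otherwise the claimed bound exceeds $U$. In the far region $d\ge0.242$, so $u\ge0.163$, and the excess for $Y>b$ is below $0.007$.

*Parts (i) and (ii), with a long-range edge.* By (5), $2y\cdot z_\pm\ge p+L-\frac18$ on that edge. The mover's constraint then gives
$$(1+x)p\le y_0-(L-\tfrac18)x,\qquad y_0=d^2+\hat p.\tag{11}$$

For (i), it suffices to show $p\le0.31+y_0/6$ when $y_0\le1.515$. By (11), this follows from
$$y_0(5-x)\le1.86+(1.11+6L)x .$$
Lemma 4 applies with $m=1/6$.

- If $x\ge1.6$, then $L=1/6$ suffices.
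- If $x<1.6$, then $s_j>1/5$. The identities $s_{j\pm2}=s_{j\pm1}-s_j$ and $s_{j+3}=-s_j$ put the three other ring firms at least $8/15$ from $v$, so $L=7/30$. Also $y_0\le x+0.07$. The inequality reduces to $x^2-2.42x+1.51\ge0$, which always holds.

For (ii), (11) gives $p\le Y-(L-\frac18)\sigma/(1+\sigma)$. For $j=1$ we have $L=1/3$ and $\sigma\ge0.28$. For $j=2$ we have $L=0.288$ and $\sigma\ge0.5$. Hence $p\le Y-0.045\le0.26+Y/2$ for $Y\le0.605$.

*Parts (iii) and (iv).* Each of the three firms is a vertex of a lattice triangle containing $v$, so $Q^*$ is admissible. For a ring firm, $\omega\ge60^\circ$. For any other firm, orient $K$ and $Q^*$ along a lattice direction for which $\omega\ge60^\circ$.

Inequality (2) gives $p\sqrt{|Q^*|}\le(n-2p)\sqrt{|K|}$, so $p\le n/2.779$. For a firm outside the ring, $Q=H$ gives $p\le n/3$. This proves (iv).

Next, (8) holds with $\sigma=d$, $B_-=7$ and $B_+=6.06$. Here $b=0.5247$ in Case II and $b=0.5412$ in Case III. With $w=1/3$, the excess (9) is below $0.0089$ and $0.01$, respectively.

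In the far region $d\ge0.318$. When $Y>b$ and $p_0\le3/5$, an excess requires $d<0.493$. Then $Y\le0.565$ and the excess is below $0.004$. This gives the stated values of $\alpha$. Finally, the slope of (8) in $p_0$ is below $2/5$. *Q.E.D.*

### Proof of Lemma 7

Write $p=p_1\le0.591$. If the first alternative fails, the mover's edge lies at signed distance $h<\hat h$ from firm $1$.

All other rivals charge at least $0.22$. Ignoring the mover, firm $1$'s cell therefore contains the disc of radius $(1.22-p)/2$. It is contained in $K_\rho$ with $\rho=(n-p)/2$.

The area of this cell below level $h$ is log-concave in $h$, so the ratio of chord to area decreases in $h$. Use the first constants of (7) in Case I and the second otherwise. Then
$$\frac{\ell_0}A\ge\frac{2\sqrt{(1.22-p)^2/4-\hat h^2}}{M(\rho+c_+\hat h)^2}\ge0.7 .$$
For the last step it suffices to check $p=0$ and $p=0.591$, because the numerator is concave and the denominator is convex.

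Let $k=h_{Q^*}(z_0/d)$. It lies in $[\frac14,\frac12]$ in Case I and in $[\frac12,\frac1{\sqrt3}]$ otherwise. We have
$$W\ge2V(P,Q^*)+0.7\Big(\frac1{2d}-k\Big)A .$$
Thus $A\ge2p'V(P,Q^*)$, where $1/p'=1/p-0.7(\frac1{2d}-k)>0$. Lemma 3 and (7) give, for one $c\in\{c_-,c_+\}$,
$$\frac1p\ge\frac{0.35}d+\left[\frac{\sqrt{|Q^*|/M}+\frac12+ck}{n/2+c\hat h-p/2}-0.7k\right].$$

The bracket is affine in $k$ and convex in $p$. For each $c$ and each extreme $k$, its tangent at $p=0.28$ exceeds $1.015+1.2p$ on $[0,0.6]$. Add $3/(32p)$ to both sides and use $1.2p+3/(32p)\ge0.67$. This gives $1/p\ge0.32/d+1.54$. *Q.E.D.*

### Proof of Proposition 1

*Step 1: weights.* Let $Q_v=\{y:2y\cdot(e_j-v)\le1,\ j=1,\dots,6\}$, with edge lengths $\ell_j$. The Wachspress weights $\lambda_j=\ell_j/(4d_j|Q_v|)$ have barycenter $v$. They satisfy $|T(\lambda)|=1/(16|Q_v|)$ and $\sum_j\lambda_jd_j^2=1-t$.

Let $\varphi$ be the angle between $v$ and $e_7$. Summing six triangles gives, for $t<3/4$,
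$$|Q_v|=\frac{\sqrt3}2\cdot\frac{1-t/3}{(1-t)^2-\frac4{27}t^3\cos^23\varphi}\le\frac{\sqrt3}{2D(t)},\qquad D(t)=\Big(1-\frac t3\Big)\Big(1-\frac{4t}3\Big).\tag{12}$$
Both $D^{1/2}$ and $D^{1/3}$ are concave.

*Step 2: caps.* Let $\Gamma$ be the unique bounded solution on the lattice of
$$18\Gamma_i=\sum_{|x_k-x_i|=1}\Gamma_k-2(v\cdot x_i)\,\mathbf 1\{i\text{ in the ring}\}.$$
By linearity and symmetry, $\Gamma_0=0$ and $\Gamma_j=-as_j$ on the ring, for a constant $a$. The three outer neighbors of $e_j$ then sum to $(2-17a)s_j$. Off the ring, $|\Gamma_i|\le\frac13\sup|\Gamma|$. Hence $|2-17a|\le|a|$, that is, $a\in[\frac19,\frac18]$.

Cap rival $i$ at $\frac12+\Gamma_i+0.15t$ and the mover at $\frac12-\frac t4$. All caps lie in $[0.44,0.586]$. Lemma 4 applies with $m=0.276$.

*Step 3: the mover borders only ring firms.* Suppose that it borders an outer firm $k$, and apply (4) with $\xi\in\partial\Omega$. We have $\rho\ge0.418$, $\rho'\ge\sqrt3/2$, $p_0\ge0.3586$, $p_k\ge0.425$ and $p_\xi\le0.53-a\,v\cdot\xi$. So (4) implies
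$$0.866\rho+a\,v\cdot\xi\le0.4 .$$
Put $\zeta=v\cdot\xi/|\xi|$, so that $\rho\ge0.866-\zeta$. If $\zeta\ge0$, the left side is at least $0.749-0.77\zeta>0.404$. If $\zeta<0$, it exceeds $0.69$. Both are contradictions.

*Step 4: there are no long-range edges.* Suppose that nonadjacent ring firms $j$ and $k$ both offer the lowest delivered price at some point. Comparing delivered prices there gives an affine function $\psi$ such that $\psi(e_i)\le p_i$ on the ring, with equality at $j$ and $k$, and $p_0\ge1-t+\psi(v)$.

One of the two firms is at least $\sqrt3/2$ from $v$ and so charges at least $0.38$. Hence $\psi(0)\ge0.276+0.38-0.586=0.07$. Since $\psi\le0.586$ on $\Omega$,
$$\psi(v)\ge0.07-\frac{2r}{\sqrt3}(0.516)>-0.2 .$$
Then $p_0>0.6$, which exceeds the mover's cap.

*Step 5: no cap binds.* We derive an upper bound on each price from (2). The bound is strict if the cap binds, so it suffices to show that the caps satisfy the reverse weak inequality. Put $u_i=p_i-\frac12$.

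For a rival outside the ring, (2) with $Q=H$ and Lemma 2 give $18u_i\le\sum_ku_k$. The caps satisfy the reverse inequality.

For ring firm $j$, write $z_0=(1-s,\tau)$, where $s=s_j$ and $s^2+\tau^2=t$. Then $\alpha_\pm=1-s\pm\tau/\sqrt3$. Take $Q$ as in (10), for which $\eta_Q=1$ in all six directions. Use weight $2-\alpha_\pm$ on $z_\pm$, and weight $1$ on the mover and on each outer neighbor.

These weights sum to $w=6+2s$. With $\beta=\alpha_+\alpha_-\ge0.3$, we have $|T|=\frac{\sqrt3}4(7-\beta)$. Define $\Delta\in[0,w]$ by
$$(w-\Delta)^2=(7-\beta)\Big(7-\frac{(1-2s)^2}\beta\Big).$$
Then $\Delta(2w-\Delta)=7(s^2-\tau^2/3)^2/\beta$, which gives $\Delta\le0.47t$. Inequality (2) and Lemma 2 yield
$$(18+6s-\Delta)u_j\le t-2s+u_0+(2-\alpha_+)u_{j+1}+(2-\alpha_-)u_{j-1}+\sum_{\text{outer}}u_k+\frac\Delta2 .$$
On substituting the caps, the first-order terms cancel. The reverse inequality becomes
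$$0.15(13+4s-\Delta)t\ge\tfrac34t+5as^2+a\tau^2+\Delta(\tfrac12-as).$$
The left side is at least $1.66t$, and the right side is at most $1.64t$.

For the mover, the rivals' caps give
$$C\le\tfrac32-t+(0.15-a)t\le\tfrac32(1-0.64t).$$
Inequality (2) with $Q=Q_v$ and Lemma 2 give $3p_0\le C$, which is below three times the mover's cap.

*Step 6: profit.* By Lemma 2 and (12), the mover earns at most $\pi^*(1-0.64t)^3/D(t)$. The inequality $1-0.64t\le D(t)^{1/3}$ is an equality at $t=0$ and is strict at $t=1/5$. By concavity it is strict on $(0,1/5]$. *Q.E.D.*

### Proof of Proposition 2

Use the Wachspress weights. First let $1/4\le p_0\le5/8$. Lemma 6(i) bounds $p_j$ by $0.31+(d_j^2+p_0)/6$, plus an extra term when $s_j>1/2$. That term is
$$\frac{(2s_j-1)(d_j^2+p_0)}{6(3-2s_j)}\le\frac{(2r-1)\big((1-r)^2+\frac58\big)}{6(3-2r)}\le0.15\big(t-\tfrac14\big).$$
Hence $C-p_0\le c(t)-\frac56p_0$, where
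$$c(t)=0.31+\tfrac76(1-t)+0.15(t-\tfrac14)_+ .$$
Maximizing over $p_0$ and using (12), it suffices that $c(t)^3<\frac{45}{16}D(t)$. Since $c$ is convex and $D^{1/3}$ is concave, we check the endpoints. At $t=1/5$ we have $1.9221<1.925$. At $t=4/9$ we have $0.963<0.976$.

For $p_0<1/4$, the bound on $C$ is its value at $p_0=1/4$, which exceeds $3/4$. The resulting profit bound increases on $[0,1/4]$.

For $p_0\ge5/8$, use $p_j\le9/16$. The resulting profit bound is largest at $p_0=5/8$, so it suffices that $\frac58(\frac{15}{16}-t)^2<\frac12D(t)$. At the two endpoints this reads $0.340<0.342$ and $0.152<0.173$. Concavity of $D^{1/2}$ gives the rest. *Q.E.D.*

### Proof of Proposition 3

The sites $e_1,\dots,e_7$ lie on the boundary of their convex hull, and so do $e_1,e_2,e_7,e_8$. Thus $G$ is concave in each case. In lattice coordinates,
$$G(\lambda)^3=\tfrac{81}4\sum_{i<j<k}\lambda_i\lambda_j\lambda_k\,|\det(e_j-e_i,\,e_k-e_i)| .$$

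Let $\theta_1=1/3$ in Case I and $\theta_1=0.385$ otherwise. For $\nu=(\nu_2,\dots,\nu_8)$, put $\mu=\sum_k\nu_k$ and $z=\sum_k\nu_k(e_k-e_1)$.

Every $v$ in the near region equals $e_1+\theta z$, where $\theta\le\theta_1$ and $\nu$ is a convex combination of two consecutive rows for its case in Table 1. For such $\nu$ we have $\mu\ge1$, $|z|^2\ge0.69$ and $0.83\le|z|\le0.867$.

Set $\lambda_k=\theta\nu_k$ and $\lambda_1=1-\theta\mu$, and put $g=G(\lambda)/\theta^{2/3}$. Then $g$ is concave in $\nu$. It is also concave in $\theta$, because $g^3$ is affine in $\theta$.

Let $N$ be the interpolated table entry. By Lemmas 5 and 6(iv), it bounds $\sum_k\nu_k(|e_k-e_1|^2+p_k)$ from above.

Under the first alternative of Lemma 7, $C-p_0\le\theta(\Lambda_1-p_0)$, where
$$\Lambda_1=N-0.69(2\theta\theta_1-\theta_1^2)-1.66\,\hat h\,(1-\theta\mu).$$

Under the second alternative, $C\le\Phi(\theta)+\theta(N-1.591)$, where
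$$\Phi(\theta)=1.591\theta-0.69\theta^2+\frac{\theta(1-\theta)}{0.369+1.54\theta}.$$
The function $\Phi$ is concave. Its tangents at $0$, $0.1$, $0.2$ and $0.3$ lie below
$$4.31\theta,\qquad0.077+2.48\theta,\qquad0.195+1.664\theta,\qquad0.311+1.191\theta .$$
Use these lines on the successive intervals with endpoints $0,\ 0.05,\ 0.15,\ 0.25,\ 0.385$. At the endpoints they do not exceed the concave function $\theta^{2/3}(1.71-0.66\theta)$. Hence $C\le\theta^{2/3}\Lambda_2$, where
$$\Lambda_2=1.71-0.66\theta+\tfrac13(N-1.591)\,\theta_1^{1/3}\,(2+\theta/\theta_1).$$

Under either alternative, (3) holds if $g>\Lambda:=\max\{\Lambda_1,\Lambda_2\}$. Each $\Lambda_i$ is affine in $\theta$ and in $\nu$ separately. It is therefore enough to check the rows at $\theta=0$ and $\theta=\theta_1$. Table 1 does so, with $g$ rounded down and $\Lambda$ rounded up.

**Table 1.** The near regions.

| Case | $\nu_2,\dots,\nu_8$ | $N$ | $g(0)$ | $\Lambda(0)$ | $g(\theta_1)$ | $\Lambda(\theta_1)$ |
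|---|---|---|---|---|---|---|
| I | .35, .11, .09, .11, .35, 0, 0 | 2.289 | 2.240 | 2.04 | 2.025 | 1.993 |
| I | .46, .21, .04, .04, .19, .06, 0 | 2.183 | 2.112 | 1.99 | 1.911 | 1.901 |
| I | .52, .13, .03, .02, .04, .27, 0 | 1.969 | 2.013 | 1.89 | 1.790 | 1.753 |
| II | .52, .13, .03, .02, .04, .27, 0 | 1.971 | 2.013 | 1.90 | 1.750 | 1.743 |
| II | .5, 0, 0, 0, 0, .5, 0 | 1.591 | 1.717 | 1.71 | 1.460 | 1.456 |
| III | .62, 0, 0, 0, 0, .24, .24 | 1.762 | 1.930 | 1.80 | 1.641 | 1.581 |
| III | .5, 0, 0, 0, 0, .5, 0 | 1.591 | 1.717 | 1.71 | 1.460 | 1.456 |

*Q.E.D.*

### Proof of Proposition 4

Let $q_k(v)$ be the bound on $p_k$ from Lemma 6(ii) or 6(iii), and let $q_k=U$ for the other rivals. First fix $p_0\in[\frac14,\frac35]$. Each $q_k$ is then convex on the far region.

Table 2 lists points $v^i$ and weights $\lambda^i$ with barycenter $v^i$. At $v^i$, replacing prices by their bounds gives $C-p_0\le C_i-\kappa_ip_0$. Put $G_i=G(\lambda^i)$ and $S_i=\kappa_i^{1/3}G_i-C_i$. By the AM–GM inequality,
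$$C_i-\kappa_ip_0\le\frac{2G_i^{3/2}}{\sqrt{27p_0}}-S_i .$$

**Table 2.** The far regions. The last column is rounded down.

| Case | $i$ | $v^i$ | $\lambda_1,\dots,\lambda_8$ | $G_i$ | $C_i$ | $\kappa_i$ | $S_i$ |
|---|---|---|---|---|---|---|---|
| I | 1 | (.66, 0) | .54, .18, .04, .02, .04, .18, 0, 0 | 1.079 | .963 | .794 | .036 |
| I | 2 | (.72, 0) | .62, .15, .03, .02, .03, .15, 0, 0 | .980 | .857 | .764 | .038 |
| I | 3 | (.72, .28) | .59, .21, .02, .01, .01, .05, .11, 0 | .930 | .792 | .708 | .036 |
| I | 4 | (.5, .5) | .39, .39, .04, .01, .01, .04, .12, 0 | 1.026 | .882 | .740 | .046 |
| I | 5 | (.38, .38) | .37, .37, .08, .03, .03, .08, .04, 0 | 1.172 | 1.044 | .801 | .044 |
| I | 6 | (.54, .19) | .49, .27, .06, .02, .03, .12, .01, 0 | 1.104 | .979 | .791 | .041 |
| II | 1 | (.5, .5) | .39, .39, .04, .01, .01, .04, .12, 0 | 1.026 | .932 | .805 | .023 |
| II | 2 | (.67, .33) | .54, .26, .02, .01, .01, .05, .11, 0 | .960 | .874 | .793 | .014 |
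| II | 3 | (.81, .38) | .58, .19, 0, 0, 0, .02, .21, 0 | .817 | .732 | .778 | .018 |
| II | 4 | (.57, .57) | .39, .39, .02, 0, 0, .02, .18, 0 | .932 | .818 | .794 | .044 |
| II | 5 | (⅔, ⅔) | ⅓, ⅓, 0, 0, 0, 0, ⅓, 0 | .909 | .763 | .789 | .076 |
| III | 1 | (.5, .5) | .38, .38, 0, 0, 0, 0, .12, .12 | .974 | .832 | .810 | .075 |
| III | 2 | (.67, .33) | .55, .21, 0, 0, 0, 0, .12, .12 | .922 | .795 | .799 | .060 |
| III | 3 | (.81, .38) | .56, .13, 0, 0, 0, 0, .25, .06 | .874 | .773 | .786 | .032 |
| III | 4 | (⅔, ⅔) | ⅓, ⅓, 0, 0, 0, 0, ⅓, 0 | .909 | .775 | .789 | .064 |

The far regions are covered by the following triangles:

- Case I: 126, 236, 346 and 456.
- Case II: 124, 234 and 345.
- Case III: 123 and 134.

In one such triangle, write $v=\sum_i\vartheta_iv^i$. Take $\lambda=\sum_i\vartheta_i\lambda^i$ and $\bar G=\sum_i\vartheta_iG_i$, so that $\bar G\le G(\lambda)$. We have
$$C\le\sum_k\lambda_k\big(|e_k|^2+q_k(v)\big)-|v|^2 .$$
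Expanding this bound and using the convexity of $q$ gives
$$C-p_0\le\frac{2\bar G^{3/2}}{\sqrt{27p_0}}-\sum_i\vartheta_iS_i+\sum_{i<j}\vartheta_i\vartheta_jD_{ij},$$
where
$$D_{ij}=|v^i-v^j|^2-(\lambda^i-\lambda^j)\cdot\big(q(v^i)-q(v^j)\big)+\tfrac13(G_i-G_j)^2 .$$
The last term of $D_{ij}$ bounds the Jensen gap of $G^{3/2}$, using $G_i\ge0.8$ and $p_0\ge1/4$.

On a triangle, $\sum_i\vartheta_iS_i\ge\sum_{i<j}\vartheta_i\vartheta_j(S_i+S_j+\sqrt{S_iS_j})$. So (3) follows if every edge satisfies
$$D_{ij}<S_i+S_j+\sqrt{S_iS_j}.\tag{13}$$
Each $D_{ij}$ is affine in $p_0$. Evaluating it at $1/4$ and $3/5$ gives the following bounds, all of which imply (13).

- In Case I, every $D_{ij}\le0.096$.
- In Case II, the edges 12, 14, 23, 24, 34, 35 and 45 have $D_{ij}$ at most $0.038$, $0.020$, $0.041$, $0.054$, $0.066$, $0.082$ and $0.035$, respectively.
- In Case III, every $D_{ij}\le0.1$.

It remains to treat other values of $p_0$. For $p_0<1/4$, we have $C<\frac14+4\bar G^{3/2}/\sqrt{27}$. This bound exceeds $3/4$, so the resulting profit bound increases on $[0,1/4]$.

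For $p_0>3/5$, every $q_k$ rises with slope at most $2/5$. Hence $C-p_0<\bar S-\frac35(p_0-\frac35)$, where $\bar S=2\bar G^{3/2}/\sqrt{16.2}<0.72$. The resulting profit bound is largest at $p_0=3/5$. Thus (3) holds for all $p_0$. *Q.E.D.*

### Proof of Theorem 2

Let $N\in\{3,4\}$ be the number of nearest neighbors, and let $v=\varepsilon e$. Suppose that, along a sequence $\varepsilon\to0$, there are price equilibria in which the mover does not gain. We pass to subsequences freely.

Put $u_i=p_i-\frac12$, and let $g_{ik}$ be the squared distance between $i$ and $k$ minus one. For a firm below the price ceiling, (1) reads
$$3u_i=\sum_k\mu_{ik}(g_{ik}+u_k).\tag{14}$$
Since $g_{ik}\ge-2\varepsilon$, all $u_i\ge-\varepsilon$.

*Step 1: every $u_i\to0$.* A pointwise limit is a price equilibrium of the undisturbed pattern, with $u\ge0$. The mover's nearest neighbors must have $u=0$ in the limit, since otherwise it would gain by charging $1/2$.

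By (14), a firm with $u=0$ borders only nearest neighbors, and they also have $u=0$. It borders all $N$ of them, because its cell is bounded. So the limit is zero everywhere. In particular, $\mu_{ik}\to1/N$ for nearest neighbors, and $\mu_{ik}\to0$ otherwise.

*Step 2: every $u_i=O(\varepsilon)$.* Let $j$ range over the mover's nearest neighbors. At price $1/2$, the mover's sales change by at least
$$c\sum_ju_j+o\Big(\varepsilon+\sum_j|u_j|\Big)$$
for a constant $c>0$. Indeed, the direct effect of the move vanishes to first order by rotational symmetry, and more distant firms can only cut corners of second-order area.

Hence $\sum_ju_j\le o(\varepsilon)$, and so $u_j=O(\varepsilon)$. By (14), this bound spreads from each firm to its nearest neighbors. Equation (14) also shows that all other weights are $O(\varepsilon)$.

*Step 3: the first-order system.* The limit $\phi=\lim u/\varepsilon$ is bounded below and satisfies
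$$3\phi_i=\frac1N\sum_{k\sim i}\phi_k+b_i+R_i .$$
Here $k\sim i$ denotes nearest neighbors. We have $b_j=-2(x_j\cdot e)/N$ for $j\sim0$, and $b_i=0$ otherwise. The term $R_i\ge0$ is the limiting contribution of edges between firms that are not nearest neighbors.

Let $\Gamma$ be the bounded solution with $R=0$. It vanishes at infinity. By symmetry, $\Gamma_0=\sum_{j\sim0}\Gamma_j=0$.

Taking infima gives $\phi\ge\Gamma$, while Step 2 gives $\sum_{j\sim0}\phi_j\le0$. Thus $\phi=\Gamma$ at the mover's neighbors. Equality then spreads to every firm, and $R=0$. All edges between firms that are not nearest neighbors therefore have length $o(\varepsilon)$.

*Step 4: a contradiction.* The firms around a corner of the tiling form a square or a regular hexagon, which we call a face. By Step 3, their cells meet within $o(\varepsilon)$ of one point. Comparing delivered prices there shows that $\Gamma$ is affine on every face that does not contain firm $0$. So $\Gamma$ has equal increments along opposite sides of such a face.

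From any side not incident to firm $0$, a straight row of such faces runs to infinity. The increment along that side is therefore zero. Hence $\Gamma$ is constant on the rivals, and so $\Gamma=0$. This contradicts $b\ne0$. *Q.E.D.*
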